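\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\CA}{\mathfrak{S}^{\rm ca}}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\ev}{{\rm e}}
\newcommand{\od}{{\rm o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbar}{\overline{\sigma}}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ecyc}{ecyc}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ucross}{ucross}
\DeclareMathOperator{\unest}{unest}
\DeclareMathOperator{\lcross}{lcross}
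\DeclareMathOperator{\lnest}{lnest}

\title{Continued fractions for cycle-alternating\\
and almost-cycle-alternating permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We call a permutation $\sigma$ of $[2n]$ almost cycle-alternating if at most
one index other than $\sigma^{-1}(1)$ fails to be a cycle peak or a cycle
valley. These permutations are counted by the tangent numbers. We prove two
Stieltjes-type continued fractions for them, each with infinitely many
statistics. Setting some variables to zero gives the continued fractions of Deb
and Sokal for cycle-alternating permutations; this solves an open problem of
those authors. We then remove the specialization that they needed in order to
count cycles. For every complex weight $\lambda$ per cycle there is a continued
fraction with matrix coefficients that retains all the other statistics, and we
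determine the smallest possible size of every matrix. The matrices are all
scalars exactly when $\lambda=\pm1$.
\end{abstract}

\noindent{\bf MSC 2020 codes:} 05A19 (Primary); 05A05, 05A15, 05A30, 11B68,
30B70 (Secondary).

\tableofcontents

\section{Introduction}

An index $i$ of a permutation $\sigma$ is a \defn{cycle peak} if
$\sigma^{-1}(i)<i>\sigma(i)$, a \defn{cycle valley} if
$\sigma^{-1}(i)>i<\sigma(i)$, and otherwise a \defn{defect}. Permutations
without defects are called \defn{cycle-alternating}. The set $\CA_{2n}$ of such
permutations of $[2n]$ is counted by the secant number $E_{2n}$ \cite{DE}, and
the secant numbers have a Stieltjes-type continued fraction (S-fraction) with
coefficients $\alpha_n=n^2$.

Deb and Sokal \cite{DS}, building on the master continued fractions of Sokal and
Zeng \cite{SZ}, refined this in two ways. Their first S-fraction counts peaks
and valleys by parity and record status. It has coefficients
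\begin{equation}\label{eq.DS}
\begin{aligned}
\alpha_{2k-1}&=[x_\ev+(2k-2)u_\ev]\,[y_\od+(2k-2)v_\od],\\
\alpha_{2k}&=[x_\od+(2k-1)u_\od]\,[y_\ev+(2k-1)v_\ev],
\end{aligned}
\end{equation}
and it extends to 16 variables by counting crossings and nestings
\cite[Theorems~4.1 and 4.4]{DS}. Their second S-fraction includes a weight
$\lambda$ per cycle, but it requires $y_\ev=v_\ev$ and $y_\od=v_\od$, and equal
weights for upper crossings and nestings \cite[Theorems~5.1 and 5.2]{DS}. They
showed that an ordinary continued fraction with polynomial coefficients needs
some such restriction, and later \cite{DSminus} that none is needed at
$\lambda=-1$. Deb \cite{Deb} relaxed the analogous restriction for general
permutations at cycle double rises, but kept it at cycle valleys. Ding and Zeng
\cite{DZ} generalized the results of \cite{DS} on Laguerre digraphs.

Here we extend the theorems of \cite{DS} in two directions: to a larger class of
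permutations, and to all $\lambda$ with no specialization.

The first direction is Open Problem~5.6 of \cite{DS}. Part~(a) of that problem
asks for a natural class between $\CA_{2n}$ and $\Sym_{2n}$ that is counted by
the tangent number $E_{2n+1}$. Part~(b) asks for statistics on this class that
refine the tangent S-fraction $\alpha_n=n(n+1)$, ideally so that the fractions
of \cite{DS} reappear when some variables vanish. The cycle-up-down permutations
of Deutsch and Elizalde \cite{DE} already meet the requirements of~(a), and
\cite{DE} enumerates them by even and odd cycles. To answer both parts we use a
different class.

\begin{definition}
A permutation $\sigma\in\Sym_{2n}$ is \defn{almost cycle-alternating} if it has
at most one defect other than $\sigma^{-1}(1)$. We write $\T_{2n}$ for the set
of these permutations.
\end{definition}

We extend the statistics of \cite{DS} to $\T_{2n}$ and obtain an S-fraction with
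coefficients
\begin{equation}\label{eq.ten}
\begin{aligned}
\alpha_{2k-1}&=[x_\ev+(2k-2)u_\ev]\,[z_\od+y_\od+(2k-2)v_\od],\\
\alpha_{2k}&=[x_\od+(2k-1)u_\od]\,[z_\ev+y_\ev+(2k-1)v_\ev],
\end{aligned}
\end{equation}
together with its $p,q$ and master versions (Theorems~\ref{thm.first} and
\ref{thm.firstmaster}). We also obtain a second S-fraction, in which $\lambda$
counts cycles of even length (Theorems~\ref{thm.second} and
\ref{thm.secondmaster}). In each case, setting the new variables to zero leaves
exactly the cycle-alternating permutations, with their original weights. This
recovers all the S-fractions for cycle-alternating permutations in
\cite[Sections~4 and 5]{DS}. Outside $\CA_{2n}$ our statistics are read off
after two arcs have been rerouted. Some such modification is necessary for any
class that satisfies~(a) (Proposition~\ref{prop.nogo}).

In the second direction, we keep every variable and allow the coefficients of
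the continued fraction to be matrices. Theorem~\ref{thm.matrix} constructs such
a fraction for each $\lambda\in\C$ and shows that its size $N_h(\lambda)$ at
each height $h$ is the least possible:
\begin{center}
\begin{tabular}{c|l}
$\lambda$ & $N_h(\lambda)$\\ \hline
$\pm1$ & $1$\\
$\pm2$ & the Catalan number $\frac1{h+1}\binom{2h}{h}$\\[1mm]
$\pm m$ \ ($m=1,2,\ldots$) &
 $\#\{\pi\in\Sym_h$ with no increasing subsequence of length $m+1\}$\\
$0$ \ (single cycles) & $\binom{2h-2}{h-1}$\\[1mm]
not an integer & $h!$
\end{tabular}
\end{center}
The first row accounts for the two previously known cases.

Sections~\ref{sec.cf} and \ref{sec.stat} fix our conventions for continued
fractions and permutation statistics. Section~\ref{sec.class} studies the class
$\T_{2n}$, and Sections~\ref{sec.first} and \ref{sec.second} prove its two
S-fractions. Section~\ref{sec.matrix} treats general $\lambda$. The Appendix
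contains two negative results.

\section{Preliminaries: Continued fractions}\label{sec.cf}

\subsection{Dyck paths and S-fractions}

A \defn{Dyck path} is a sequence of rises $(1,1)$ and falls $(1,-1)$ that goes
from height $0$ to height $0$ and never reaches a negative height. A step
between heights $h$ and $h+1$, in either direction, has \defn{level} $h$. Give
rises and falls of level $h$ the weights $A_h$ and $B_h$. By Flajolet's theorem
\cite{Fla}, the total weight of the Dyck paths of length $2n$ is the coefficient
of $t^n$ in the \defn{S-fraction}
\begin{equation}\label{eq.flajolet}
\cfrac{1}{1-\cfrac{\alpha_1t}{1-\cfrac{\alpha_2t}{1-\cdots}}}\;,
\qquad \alpha_n=A_{n-1}B_{n-1}.
\end{equation}

\subsection{Matrix S-fractions}

Let $d_1=1,d_2,d_3,\ldots$ be positive integers. For $h\ge1$, let $A_h$ be a
$d_h\times d_{h+1}$ matrix and $B_h$ a $d_{h+1}\times d_h$ matrix, over a ring
that need not be commutative. With $t$ a central indeterminate, the equations
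\begin{equation}
F_h=\bigl(I-t\,A_hF_{h+1}B_h\bigr)^{-1}\qquad(h\ge1)
\end{equation}
determine matrices $F_h$ of formal power series. We call the scalar series $F_1$
a \defn{matrix S-fraction of sizes $(d_h)$}. Its coefficient of $t^n$ is a sum
over the paths of length $2n$ from height $1$ to height $1$ that stay at heights
$\ge1$. Each path contributes the product, in the order of its steps, of $A_h$
for a rise of level $h$ and $B_h$ for a fall of level $h$. As in \cite{Fla},
this follows by cutting a path at its returns to the initial height.

\section{Preliminaries: Permutation statistics}\label{sec.stat}

\subsection{Records, crossings and nestings}

We view a permutation $\sigma$ of a finite ordered set as a digraph with arcs
$i\to\sigma(i)$. The \emph{head} of this arc is $\sigma(i)$; the arc is
\emph{upper} if $\sigma(i)>i$ and \emph{lower} if $\sigma(i)<i$. A defect is a
cycle double rise ($\sigma^{-1}(i)<i<\sigma(i)$), a cycle double fall
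($\sigma^{-1}(i)>i>\sigma(i)$) or a fixed point. We usually omit the word
``cycle'' from these names. We write $\cyc(\sigma)$ for the number of cycles and
$\ecyc(\sigma)$ for the number of cycles of even length.

Following \cite{SZ}, for a valley $i$ and a peak $k$ we put
\begin{align*}
\ucross(i,\sigma)&=\#\{j<i: i<\sigma(j)<\sigma(i)\},&
\unest(i,\sigma)&=\#\{j<i:\sigma(j)>\sigma(i)\},\\
\lcross(k,\sigma)&=\#\{j>k:\sigma(k)<\sigma(j)<k\},&
\lnest(k,\sigma)&=\#\{j>k:\sigma(j)<\sigma(k)\}.
\end{align*}
A valley is a \emph{record} (left-to-right maximum) exactly when $\unest=0$. A
peak is an \emph{antirecord} (right-to-left minimum) exactly when $\lnest=0$.

For $\sigma\in\CA_{2n}$, let
$w_i(\sigma)=\sfa_{\ucross(i,\sigma),\unest(i,\sigma)}$ if $i$ is a valley and
$w_i(\sigma)=\sfb_{\lcross(i,\sigma),\lnest(i,\sigma)}$ if $i$ is a peak. The
unspecialized master polynomial is
\begin{equation}\label{eq.Q}
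Q_n(\sfa,\sfb,\lambda)=\sum_{\sigma\in\CA_{2n}}\lambda^{\cyc(\sigma)}\,
 w_1(\sigma)\cdots w_{2n}(\sigma).
\end{equation}
We say that the indeterminates $\sfa_{\ell,\ell'}$ and $\sfb_{\ell,\ell'}$ have
level $\ell+\ell'$.

\subsection{Labelled Dyck paths}

We shall need the cycle-alternating case of the Foata--Zeilberger bijection
\cite{FZ}, \cite[Section~6.1]{SZ}. The path of $\sigma\in\CA_{2n}$ has a rise at
each valley and a fall at each peak. An arc is \defn{open at time $i$} if exactly
one of its ends lies in $[i]$. If the height after step $i$ is $h$, then $h$
upper arcs and $h$ lower arcs are open. We number each family $1,\ldots,h$ in
increasing order of heads. The \defn{label} of step $i$ is the number of the arc
$i\to\sigma(i)$, taken at time $i$ for a valley and at time $i-1$ for a peak.

\begin{lemma}\label{lem.FZ}
This is a bijection from $\CA_{2n}$ to the Dyck paths of length $2n$ in which
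each step of level $h$ carries a label in $[h+1]$. A rise of level $h$ and label
$r$ has weight $w_i=\sfa_{r-1,h+1-r}$. A fall of level $h$ and label $s$ has
weight $w_i=\sfb_{h+1-s,s-1}$.
\end{lemma}

\begin{proof}
To invert the map, read the path from left to right and keep two lists,
initially empty. If step $i$ is a rise with label $r$, insert $i$ in position
$r$ of the first list and at the end of the second. If it is a fall with label
$s$, remove the first entry $j$ of the first list and the $s$th entry $k$ of the
second, and set $\sigma(j)=i$, $\sigma(i)=k$. The lists always hold the left ends
of the open upper and lower arcs in their numbered order, so this is the inverse.

The arc leaving a valley crosses the $r-1$ open upper arcs with smaller heads
and is nested in the others. The arc leaving a peak is nested in the $s-1$ open
lower arcs with smaller heads and crosses the others.
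\end{proof}

\section{Almost-cycle-alternating permutations}\label{sec.class}

\subsection{The completion}

Let $n\ge1$ and $\sigma\in\T_{2n}$. Peaks and valleys are equally numerous, so
the number of defects is even. Hence either $\sigma\in\CA_{2n}$, or $\sigma$ has
exactly two defects, $m=\sigma^{-1}(1)$ and one other index $d$.

We define the \defn{completion} $\sbar$, a permutation of
$\{0,1,\ldots,2n,\infty\}$, as follows. If $\sigma\in\CA_{2n}$, adjoin the cycle
$(0,\infty)$. Otherwise, let $j\to k$ be the arc entering $d$ if $d$ is a double
fall, and the arc leaving $d$ if it is not. Then replace
\begin{equation}\label{eq.surgery}
m\to1,\quad j\to k\qquad\text{by}\qquad m\to\infty\to0\to k,\quad j\to1 .
\end{equation}
For example, $\sigma=3142=(1,3,4,2)$ has $m=2$, $d=j=3$ and $k=4$, so
$\sbar=(0,4,2,\infty)(1,3)$.

\begin{lemma}[Key lemma]\label{lem.key}
The map $\sigma\mapsto\sbar$ is a bijection from $\T_{2n}$ to the set of
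cycle-alternating permutations $\tau$ of $\{0,1,\ldots,2n,\infty\}$ with
$\tau(\infty)=0$. Moreover,
\begin{equation}\label{eq.ecyc}
\cyc(\sbar)=\ecyc(\sigma)+1 .
\end{equation}
\end{lemma}

\begin{proof}
The permutations in $\CA_{2n}$ correspond to those $\tau$ with $\tau(0)=\infty$.
All their cycles are even, so \eqref{eq.ecyc} holds for them.

Suppose now that $\sigma$ has two defects. Then $m$ is a double fall or the
fixed point~$1$, and there are three cases.
\begin{itemize}
\item If $j<k$, then $j=d$ is a double rise. The index $k$ has a smaller
predecessor, so $k\ne m$, and $k$ is a peak.
\item If $j=k$, this index is the fixed point $d$.
\item If $j>k$, then $k=d$ is a double fall. Thus $k\ne1$ and $j\ne m$. Since
$j$ has a smaller successor, it is a peak.
\end{itemize}
In each case $\{j,k\}$ is disjoint from $\{1,m\}$. After \eqref{eq.surgery} the
indices $j,k,\infty$ are peaks and $0,1,m$ are valleys. No other index changes
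its neighbours, so $\sbar$ is cycle-alternating.

Conversely, let $\tau$ be cycle-alternating with $\tau(\infty)=0$ and
$\tau(0)\ne\infty$. Any preimage must have $k=\tau(0)$, $j=\tau^{-1}(1)$ and
$m=\tau^{-1}(\infty)$. Since $\tau(1)\neq0$, the index $1$ is a valley. So $j,k$
are peaks, $1,m$ are valleys, and all four lie in $[2n]$. Undoing
\eqref{eq.surgery} gives a permutation $\sigma$ whose defects are $m$ and
$\min(j,k)$. The latter is a double rise, fixed point or double fall according
as $j<k$, $j=k$ or $j>k$. Hence $\sigma\in\T_{2n}$ and $\sbar=\tau$.

It remains to compare cycles. If $0$ and $1$ lie in the same cycle
$(0,k,\ldots,j,1,\ldots,m,\infty)$ of $\tau$, then it is replaced in $\sigma$ by
$(k,\ldots,j)$ and $(1,\ldots,m)$. These run from peak to peak and from valley
to valley of $\tau$, so both are odd. Otherwise the even cycles
$(0,k,\ldots,m,\infty)$ and $(1,\ldots,j)$ are replaced by the single even cycle
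$(k,\ldots,m,1,\ldots,j)$. Either way exactly one even cycle is lost.
\end{proof}

\noindent{\bf Remark.} Equivalently, $\T_{2n}$ consists of the permutations
having the largest possible number, $n-1$, of cycle peaks other than
$\sigma^{-1}(1)$. Write each cycle starting from its minimum, list the cycles by
decreasing minima, and erase the parentheses. These cycle peaks then become the
interior peaks of the resulting word. So $\T_{2n}$ is the cyclic counterpart of
the permutations of $[2n]$ with the most interior peaks, whose enumeration is
classical \cite[A008303]{OEIS}.

\subsection{Statistics}

Call $i\in[2n]$ an \defn{opener} of $\sigma\in\T_{2n}$ if it is a valley of
$\sbar$, and a \defn{closer} otherwise. Thus the valleys of $\sigma$ are openers
and its peaks are closers; if there are defects, $m$ is an opener and $d$ is a
closer. For openers and closers respectively, put
\begin{equation}
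\begin{aligned}
\ucross^\star(i,\sigma)&=\ucross(i,\sbar),&\quad
\unest^\star(i,\sigma)&=\unest(i,\sbar)-1,\\
\lcross^\star(i,\sigma)&=\lcross(i,\sbar),&
\lnest^\star(i,\sigma)&=\lnest(i,\sbar)-1 .
\end{aligned}
\end{equation}
On $\CA_{2n}$ these are the usual statistics, because the cycle $(0,\infty)$
encloses every arc. We always have $\lnest^\star\ge0$. We call an opener
\defn{exposed} if $\unest^\star=-1$, that is, if it is a record of $\sbar$. When
$\sigma$ has defects, $m$ is exposed. Therefore
\begin{equation}\label{eq.exposed}
\sigma\in\CA_{2n}\quad\Longleftrightarrow\quad
\sigma\text{ has no exposed opener}.
\end{equation}

The arc $\infty\to0$ keeps the path of $\sbar$ at positive height between its
first and last steps. Deleting these two steps gives a Dyck path
$\omega(\sigma)$ of length $2n$. Let $\lev(i)$ be the level of its $i$th step.
The height after $i$ steps has the parity of $i$, so, as in
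\cite[Lemma~4.2]{DS},
\begin{equation}\label{eq.parity}
\lev(i)\equiv i-1\ \text{ for openers},\qquad
\lev(i)\equiv i\ \text{ for closers}\pmod 2 .
\end{equation}
By convention $\T_0$ consists of the empty permutation, with weight $1$.

\section{First S-fraction for almost-cycle-alternating permutations}
\label{sec.first}

\subsection{First S-fraction (10 and 18 variables)}

Let $\eps\in\{\ev,\od\}$ denote the parity of the index $i$. Give an opener $i$
with $(\ucross^\star,\unest^\star)=(\ell,\ell')$, and a closer $i$ with
$(\lcross^\star,\lnest^\star)=(\ell,\ell')$, the respective weights
\begin{equation}\label{eq.weights}
p_{+\eps}^{\,\ell}\times
\begin{cases}
z_\eps&\text{if }\ell'=-1\\
y_\eps&\text{if }\ell'=0\\
q_{+\eps}^{\ell'}v_\eps&\text{if }\ell'\ge1
\end{cases}
\qquad\text{and}\qquad
p_{-\eps}^{\,\ell}\times
\begin{cases}
x_\eps&\text{if }\ell'=0\\
q_{-\eps}^{\ell'}u_\eps&\text{if }\ell'\ge1 .
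\end{cases}
\end{equation}
Let $P_n$ be the sum over $\T_{2n}$ of the product of these weights. With
$[n]_{p,q}=\sum_{i=0}^{n-1}p^iq^{n-1-i}$, put
\begin{align}
\xi_n^\eps&=p_{-\eps}^{n-1}x_\eps+q_{-\eps}[n-1]_{p_{-\eps},q_{-\eps}}u_\eps,\\
\eta_n^\eps&=p_{+\eps}^{n}z_\eps+p_{+\eps}^{n-1}y_\eps
  +q_{+\eps}[n-1]_{p_{+\eps},q_{+\eps}}v_\eps .
\end{align}

\begin{theorem}[First S-fraction]\label{thm.first}
The series $\sum_{n\ge0}P_nt^n$ is the S-fraction with coefficients
\begin{equation}
\alpha_{2k-1}=\xi_{2k-1}^\ev\,\eta_{2k-1}^\od,\qquad
\alpha_{2k}=\xi_{2k}^\od\,\eta_{2k}^\ev .
\end{equation}
When all $p$'s and $q$'s equal $1$, these are the coefficients \eqref{eq.ten}.
\end{theorem}

With every variable equal to $1$ we get $\alpha_n=n(n+1)$, so
$|\T_{2n}|=E_{2n+1}$ \cite{Fla}. By \eqref{eq.exposed}, the case
$z_\ev=z_\od=0$ is \cite[Theorems~4.1 and 4.4]{DS}. We shall deduce
Theorem~\ref{thm.first} from a master version.

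\subsection{First master S-fraction}

Adjoin new indeterminates $\sfa_{\ell,-1}$ for $\ell\ge1$, and define
\begin{equation}\label{eq.Pmaster}
P_n(\sfa,\sfb)=\sum_{\sigma\in\T_{2n}}\;
\prod_{\text{openers }i}\sfa_{\ucross^\star(i,\sigma),\,\unest^\star(i,\sigma)}
\prod_{\text{closers }i}\sfb_{\lcross^\star(i,\sigma),\,\lnest^\star(i,\sigma)}.
\end{equation}

\begin{theorem}[First master S-fraction]\label{thm.firstmaster}
The series $\sum_{n\ge0}P_n(\sfa,\sfb)\,t^n$ is the S-fraction with coefficients
\begin{equation}
\alpha_n=\Bigl(\sum_{\ell=0}^{n}\sfa_{\ell,n-1-\ell}\Bigr)
         \Bigl(\sum_{\ell=0}^{n-1}\sfb_{\ell,n-1-\ell}\Bigr).
\end{equation}
\end{theorem}

The case $\sfa_{\ell,-1}=0$ is \cite[Theorem~2.20]{SZ}.

\begin{proof}
Encode the permutations $\tau$ of Lemma~\ref{lem.key} by Lemma~\ref{lem.FZ}. The
entry $0$ stays at the front of the second list until it is removed. So
$\tau(\infty)=0$ holds exactly when no fall except the last has label $1$.

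A step of level $h$ in $\omega(\sigma)$ has level $h+1$ in the path of $\sbar$.
Hence $\T_{2n}$ is in bijection with the Dyck paths of length $2n$ in which
rises of level $h$ have labels $r\in\{1,\ldots,h+2\}$ and falls of level $h$
have labels $s\in\{2,\ldots,h+2\}$. Their weights in \eqref{eq.Pmaster} are
$\sfa_{r-1,h+1-r}$ and $\sfb_{h+2-s,s-2}$. Sum over the labels and apply
\eqref{eq.flajolet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.first}]
By the preceding proof, the two starred statistics of $i$ add up to $\lev(i)$.
By \eqref{eq.parity} they determine the parity of $i$. So \eqref{eq.weights} is
a specialization of $\sfa$ and $\sfb$. It turns the two factors of $\alpha_n$
into $\eta_n^\od$ and $\xi_n^\ev$ for odd $n$, and into $\eta_n^\ev$ and
$\xi_n^\od$ for even $n$.
\end{proof}

\section{Second S-fraction for almost-cycle-alternating permutations}
\label{sec.second}

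\subsection{Second S-fraction (counting of even cycles)}

The \defn{spine} of $\sigma\in\T_{2n}$ is the word
$\sbar(0),\sbar^{\,2}(0),\ldots$, stopped just before $\infty$. It is empty
exactly when $\sigma\in\CA_{2n}$, and otherwise it ends with $m$. A \defn{spine
minimum} is a letter of the spine that is smaller than all later letters. Every
spine minimum is an opener, and
\begin{equation}\label{eq.spine}
\sigma\in\CA_{2n}\quad\Longleftrightarrow\quad
\sigma\text{ has no spine minimum}.
\end{equation}

Weight the closers as in \eqref{eq.weights}. Give an opener $i$ of parity $\eps$
the weight $p_{+\eps}^{\lev(i)}z_\eps$ if it is a spine minimum, and
$p_{+\eps}^{\lev(i)}y_\eps$ if it is not. Let $\widehat P_n$ be the sum over
$\T_{2n}$ of $\lambda^{\ecyc(\sigma)}$ times the product of these weights.

\begin{theorem}[Second S-fraction]\label{thm.second}
The series $\sum_{n\ge0}\widehat P_nt^n$ is the S-fraction with coefficients
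\begin{equation}
\begin{aligned}
\alpha_{2k-1}&=[(\lambda+2k-2)y_\od+z_\od]\;p_{+\od}^{2k-2}\,\xi_{2k-1}^\ev,\\
\alpha_{2k}&=[(\lambda+2k-1)y_\ev+z_\ev]\;p_{+\ev}^{2k-1}\,\xi_{2k}^\od .
\end{aligned}
\end{equation}
\end{theorem}

On $\CA_{2n}$ we have $\ecyc=\cyc$. So by \eqref{eq.spine}, the case
$z_\ev=z_\od=0$ is \cite[Theorems~5.1 and 5.2]{DS}.

\subsection{Second master S-fraction}

Let $\widehat P_n(\sfa,\sfb,\sfc,\lambda)$ be the sum over $\T_{2n}$ of
$\lambda^{\ecyc(\sigma)}$ times the following weights: $\sfc_{\lev(i)}$ for each
spine minimum, $\sfa_{\lev(i)}$ for each other opener, and
$\sfb_{\lcross^\star(i,\sigma),\lnest^\star(i,\sigma)}$ for each closer. In this
subsection $\sfa$ and $\sfc$ are singly indexed.

\begin{theorem}[Second master S-fraction]\label{thm.secondmaster}
The series $\sum_{n\ge0}\widehat P_n(\sfa,\sfb,\sfc,\lambda)\,t^n$ is the
S-fraction with coefficients
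\begin{equation}
\alpha_n=\bigl[(\lambda+n-1)\,\sfa_{n-1}+\sfc_{n-1}\bigr]
 \Bigl(\sum_{\ell=0}^{n-1}\sfb_{\ell,n-1-\ell}\Bigr).
\end{equation}
\end{theorem}

The case $\sfc=0$ is \cite[Theorem~2.23]{SZ}, and its coefficient of $\lambda^1$
gives the fractions for alternating cycles in \cite[Corollaries~5.3--5.5]{DS}.
The proof inserts arcs one at a time and finds the unique choice that closes a
cycle, a device used in \cite{SZ,Deb}. The additional point here is that there
is a second distinguished choice.

\begin{proof}
Fix the path $\omega$, and hence the openers and closers. By
Lemma~\ref{lem.key}, choosing $\sbar$ amounts to two independent choices. The
first is a bijection from the closers to the openers by lower arcs. The second
is a bijection from the openers and $0$ to the closers and $\infty$ by upper
arcs. The weights of the closers depend only on the first choice, which is
encoded by the labels of the falls. As in Theorem~\ref{thm.firstmaster}, summing
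over it gives a factor $\sum_{\ell=0}^h\sfb_{\ell,h-\ell}$ for each fall of
level $h$. It therefore suffices to show that, for any fixed lower arcs, summing
over the upper arcs gives a factor $(\lambda+h)\sfa_h+\sfc_h$ for each rise of
level $h$.

Start from the digraph on $[2n]\cup\{\infty\}$ formed by the lower arcs leaving
the closers. Add the arcs leaving the openers, in decreasing order of the
openers. At the end one head is unused, and it must be $\sbar(0)$.

Consider the moment when an opener $i$ of level $h$ is treated. The available
heads are the unused closers larger than $i$, together with $\infty$ if it is
unused. To the right of $i$ there are $h+1$ more closers than openers, and every
head used so far exceeds $i$. So exactly $h+2$ heads are available.

The current digraph is a disjoint union of cycles and paths. The vertices $i$
and $\infty$ are the final vertices of two different paths, $\Pi_i$ and
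$\Pi_\infty$. Every opener other than $i$ on these paths has already been
treated, and every closer on them exceeds the opener that follows it. Hence all
their vertices other than $i$ exceed $i$. Their initial vertices are not
openers, since each opener has an incoming lower arc. So these initial vertices
are two distinct available heads.

Joining $i$ to the start of $\Pi_i$ is the only choice that closes a cycle. The
cycles closed in this way are those of $\sbar$ that avoid $0$, and by
\eqref{eq.ecyc} there are $\ecyc(\sigma)$ of them in all.

Joining $i$ to the start of $\Pi_\infty$ makes $i$ a spine minimum, since all
vertices of $\Pi_\infty$ exceed $i$. Conversely, if $i$ is a spine minimum, then
all arcs on the way from $\sbar(i)$ to $\infty$ are present when $i$ is treated,
so $\sbar(i)$ is the start of $\Pi_\infty$.

Thus one choice has weight $\lambda\sfa_h$, one has weight $\sfc_h$, and the
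other $h$ have weight $\sfa_h$, whatever the earlier choices were. Now apply
\eqref{eq.flajolet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.second}]
Specialize $\sfb$ as in Theorem~\ref{thm.first}. Put
$\sfa_h=p_{+\eps}^hy_\eps$ and $\sfc_h=p_{+\eps}^hz_\eps$, where $\eps$ is the
parity of $h+1$, and use \eqref{eq.parity}.
\end{proof}

\section{Matrix S-fraction: Counting cycles without specialization}
\label{sec.matrix}

\subsection{Statement of results}

We return to the polynomials \eqref{eq.Q} and fix $\lambda\in\C$. Call a
cycle-alternating permutation \emph{indecomposable} if its path has height $0$
only at its two ends. With the convention $0^0=1$, put
\begin{equation}
K(t)=\sum_{n\ge0}t^n
\sum_{\substack{\sigma\in\CA_{2n+2}\\ \text{indecomposable}}}
\lambda^{\cyc(\sigma)-1}\,w_2(\sigma)\cdots w_{2n+1}(\sigma).
\end{equation}
Splitting a permutation into indecomposable blocks gives
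\begin{equation}
\sum_{n\ge0}Q_n(\sfa,\sfb,\lambda)\,t^n
=\frac1{1-\lambda t\,\sfa_{00}K(t)\,\sfb_{00}} .
\end{equation}
So a continued fraction for $K$ is one for the $Q_n$ with its top level removed.
The series $K$ is also meaningful at $\lambda=0$, where it enumerates the
cycle-alternating permutations with a single cycle.

For a partition $\mu$, let $f^\mu$ be its number of standard Young tableaux.
Define
\begin{equation}\label{eq.N}
N_h(\lambda)=\sum_{\substack{\mu\vdash h\\ C_\mu(\lambda)\ne0}}(f^\mu)^2,
\qquad
C_\mu(\lambda)=\prod_{\substack{(i,j)\in\mu\\ (i,j)\ne(1,1)}}(\lambda+j-i).
\end{equation}
If $\lambda$ is not an integer, every $\mu$ contributes. For an integer $m\ge1$
and $\lambda=m$ (resp.\ $\lambda=-m$), the partitions with at most $m$ rows
(resp.\ columns) contribute. For $\lambda=0$ the hooks contribute, giving
$\sum_k\binom{h-1}{k}^2$. Together with the Robinson--Schensted correspondence,
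this yields the table in the Introduction.

\begin{theorem}[Optimal matrix S-fraction]\label{thm.matrix}
Let $\lambda\in\C$.
\begin{itemize}
\item[(a)] The series $K$ is a matrix S-fraction of sizes $d_h=N_h(\lambda)$ in
which the entries of $A_h$ (resp.\ $B_h$) are linear forms in the $\sfa$'s
(resp.\ $\sfb$'s) of level $h$. This holds even if the indeterminates do not
commute.
\item[(b)] Let the indeterminates commute. Suppose that $K$ is a matrix
S-fraction of sizes $(d_h)$ in which the entries of $A_h$ and $B_h$ are complex
polynomials in the indeterminates of level $h$. Then $d_h\ge N_h(\lambda)$ for
all $h$.
\end{itemize}
\end{theorem}

In particular, all the sizes can be $1$ if and only if $\lambda=\pm1$. The
substitution \eqref{eq.weights} in (a) gives a continued fraction for the
17-variable polynomials of \cite[Section~5.2]{DS}, with no variables identified.

Part~(a) also covers $\T_{2n}$. Replace each $\sfb_{\ell,0}$ by $0$, and lower
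the second index of every other indeterminate by $1$. By Lemma~\ref{lem.key},
$K$ becomes the generating function of \eqref{eq.Pmaster} with an additional
factor $\lambda^{\ecyc(\sigma)}$.

One might hope for smaller matrices if only record status is counted. This is
impossible as long as the positions of the records are retained. Let
$K^{\rm rec}$ be obtained from $K$ by putting $\sfa_{\ell,0}=y$,
$\sfb_{\ell,0}=x$ and, for $\ell'\ge1$, $\sfa_{\ell,\ell'}=v$,
$\sfb_{\ell,\ell'}=u$, where $x,y,u,v$ \emph{do not commute}.

\begin{theorem}[Records alone force the same sizes]\label{thm.records}
Suppose that $K^{\rm rec}$ is a matrix S-fraction of sizes $(d_h)$ in which the
entries of each $A_h$ are linear forms in $y,v$ and those of each $B_h$ are
linear forms in $x,u$. Then $d_h\ge N_h(\lambda)$ for all $h$.
\end{theorem}

We make no claim of minimality when $x,y,u,v$ commute. Both lower bounds use the
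rank of a coefficient matrix, in the manner of Fliess \cite{Fli} and Nisan
\cite{Nis}.

\subsection{Construction of the continued fraction}

Suppose that the path of $\sigma$ has height $h\ge1$ at time $i$. The subgraph
induced on $[i]$ consists of cycles and $h$ paths, which may be single vertices.
Each path is entered by an open lower arc and left by an open upper arc. The
\defn{state} at time $i$ is the permutation $\pi\in\Sym_h$ such that the path
left by upper arc $r$ is entered by lower arc $\pi(r)$.

Write $\pi$ as the word $\pi(1)\cdots\pi(h)$, and define linear maps on
$\C\Sym_h$ as follows.
\begin{itemize}
\item For $r\in[h+1]$, the word $U_r\pi\in\Sym_{h+1}$ is obtained by inserting
the letter $h+1$ in position~$r$.
\item For $h\ge2$ and $s\in[h]$, the vector $D_s\pi\in\C\Sym_{h-1}$ is obtained
by exchanging the letters $\pi(1)$ and $s$, deleting the first letter, and
decreasing the letters larger than $s$ by $1$. The result is multiplied by
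$\lambda$ if $\pi(1)=s$.
\end{itemize}
We also introduce the $h!\times h!$ matrix
\begin{equation}
G_h(\pi,\rho)=\lambda^{\cyc(\rho^{-1}\pi)-1}.
\end{equation}
Its rank is known; the case $\lambda=0$ is due to Raz and Spieker \cite{RS}.

\begin{lemma}\label{lem.rank}
The matrix $G_h$ has rank $N_h(\lambda)$.
\end{lemma}

\begin{proof}
By Jucys \cite{Juc}, the central element $\sum_\pi\lambda^{\cyc(\pi)}\pi$ acts
on the irreducible representation of shape $\mu$ as the scalar
$\prod_{(i,j)\in\mu}(\lambda+j-i)$. This is a polynomial identity in $\lambda$,
so $\sum_\pi\lambda^{\cyc(\pi)-1}\pi$ acts as $C_\mu(\lambda)$. Now $G_h$ is the
matrix of this last element in the regular representation, where the isotypic
component of shape $\mu$ has dimension $(f^\mu)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.matrix}(a)]
A rise with label $r$ from height $h$ creates a one-vertex path, entered by
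lower arc $h+1$ and left by upper arc $r$. So it acts on the state by $U_r$. A
fall with label $s$ joins upper arc $1$ to lower arc $s$. This closes a cycle if
$\pi(1)=s$ and concatenates two paths otherwise. So it acts by $D_s$, with a
factor $\lambda$ for a closed cycle. The last step of an indecomposable
permutation closes one further cycle, which $K$ does not count. By
Lemma~\ref{lem.FZ}, $K$ is therefore the matrix S-fraction of sizes $h!$ with
\begin{equation}\label{eq.AB}
A_h=\sum_{r=1}^{h+1}\sfa_{r-1,h+1-r}\,U_r,\qquad
B_h=\sum_{s=1}^{h+1}\sfb_{h+1-s,s-1}\,D_s .
\end{equation}
Here $U_r\colon\C\Sym_h\to\C\Sym_{h+1}$ and
$D_s\colon\C\Sym_{h+1}\to\C\Sym_h$ are written as matrices acting on row
vectors. The order of the factors $w_i$ has been respected.

To reduce the sizes, consider any sequence of labelled steps from height $h$ to
height~$1$ that stays at positive height, followed by a final fall. Decode it as
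in Lemma~\ref{lem.FZ}. The new vertices form some number $c\ge0$ of cycles,
together with paths that join each initially open upper arc $r$ to some
initially open lower arc $\rho(r)$. The decoding uses only positions in the two
lists, so $c$ and $\rho\in\Sym_h$ do not depend on the initial state $\pi$. In
all, $c+\cyc(\rho^{-1}\pi)$ cycles are closed. Hence the corresponding composite
of $U$'s and $D$'s, from $\C\Sym_h$ to $\C\Sym_1=\C$, is
\begin{equation}\label{eq.functional}
\pi\longmapsto\lambda^c\,G_h(\pi,\rho).
\end{equation}
Every $\rho$ occurs with $c=0$, by using falls only.

Let $Z_h\subseteq\C\Sym_h$ be the common kernel of all these composites. By its
definition, $U_rZ_h\subseteq Z_{h+1}$, $D_sZ_{h+1}\subseteq Z_h$ and $Z_1=0$. So
the maps in \eqref{eq.AB} descend to the quotients $\C\Sym_h/Z_h$ without
changing the value of the fraction. By \eqref{eq.functional} and
Lemma~\ref{lem.rank}, these quotients have dimension $N_h(\lambda)$.
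\end{proof}

\noindent{\bf Remark.} With the record weights and the basis $12,21$ of
$\C\Sym_2$, we have $A_1=(y,\;v)$ and $B_1=(\lambda x+u,\;x+\lambda u)^{\rm T}$.
For commuting variables and $u=v=1$, this gives $A_1B_1=\lambda(1+xy)+x+y$. This
is the denominator that obstructs a polynomial J-fraction in
\cite[Appendix~A.1]{DS}.

\subsection{Proofs of optimality}

\begin{proof}[Proof of Theorem~\ref{thm.matrix}(b)]
We may assume $h\ge2$. Given $\pi,\rho,\pi',\rho'\in\Sym_h$, define
$\tau\in\Sym_{4h}$ by
\begin{align*}
\tau(i)&=2h+\pi(i),&\tau(h+i)&=3h+\pi'(i),\\
\tau(2h+i)&=\rho(i),&\tau(3h+i)&=h+\rho'(i)
\end{align*}
for $i\in[h]$. Let $\sigma$ be obtained from $\tau$ by exchanging the values $3h$
and $3h+1$. Then $\sigma$ is cycle-alternating, and its path consists of $2h$
rises followed by $2h$ falls. The exchanged values lie in different cycles of
$\tau$, so
\begin{equation}\label{eq.connected}
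\cyc(\sigma)-1=[\cyc(\rho\pi)-1]+[\cyc(\rho'\pi')-1].
\end{equation}

The weight of a valley is determined by its level and the number of larger
values to its left. The weight of a peak is determined by its level and the
number of smaller values to its right. Divide $[4h]$ into four consecutive
blocks of length $h$. The exchange preserves the relative order of the values
within each block. Its only effect on these numbers is to add $1$ at the index
$h+i$ with $\pi'(i)=1$. So the weights in the four blocks depend only on $\pi$,
$\pi'$, $\rho$ and $\rho'$ respectively, and
\[
w_2(\sigma)\cdots w_{4h-1}(\sigma)=M(\pi,\rho')\,M'(\rho,\pi'),
\]
where the monomial $M$ involves only levels $<h$, and $M'$ only levels $\ge h$.

No other element of $\CA_{4h}$ has this monomial: the presence of level $2h-1$
forces the path, and the indeterminates at each level then force the labels. Let
$H$ be the matrix with rows $(\pi,\rho')$ and columns $(\rho,\pi')$ whose entry
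is the coefficient of $t^{2h-1}MM'$ in $K$. By \eqref{eq.connected}, $H$ equals
$G_h\otimes G_h$ up to reordering of rows and columns. So it has rank
$N_h(\lambda)^2$.

In the given matrix S-fraction, only one path of length $4h-2$ has a step of
level $2h-1$. Its contribution is
\[
\sum_{i,j=1}^{d_h}
\bigl[(A_1\cdots A_{h-1})_i\,(B_{h-1}\cdots B_1)_j\bigr]\;
\bigl(A_h\cdots A_{2h-1}B_{2h-1}\cdots B_h\bigr)_{ij}.
\]
Each of these $d_h^2$ terms is a polynomial in levels $<h$ times a polynomial in
levels $\ge h$, and so contributes a matrix of rank at most $1$ to $H$. Hence
$N_h(\lambda)^2\le d_h^2$.
\end{proof}

For Theorem~\ref{thm.records} we use four maps defined on each $\C\Sym_h$:
\[
Y=U_{h+1},\qquad U=\sum_rU_r,\qquad X=D_1,\qquad D=\sum_sD_s,
\]
the last two for $h\ge2$ only. In the next lemma, maps are composed from right
to left.

\begin{lemma}\label{lem.generate}
Every $U_r$ and every $D_s$ is a linear combination of composites of $Y$, $U$,
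$X$ and~$D$.
\end{lemma}

\begin{proof}
On $\Sym_h$, let $R$ move the first letter to the end, and let $L$ subtract $1$
modulo $h$ from every letter. Both are the identity if $h=1$. For $h\ge2$ the
definitions give, on $\C\Sym_h$,
\begin{align*}
XU_r&=U_{r-1}X\quad(2\le r\le h+1),& XU_1&=L,\\
D_sY&=YD_s\quad(1\le s\le h),& D_{h+1}Y&=R .
\end{align*}
Summing, we obtain
\begin{equation}
XU-UX=L,\qquad DY-YD=R .
\end{equation}
So $L$ and $R$ are of the required form. Their inverses are too, since $L$ and
$R$ have finite order. Finally, on $\C\Sym_h$,
\[
U_r=R^{\,h+1-r}\,Y\,R^{\,r-1},\qquad D_s=L^{-(s-1)}\,X\,L^{\,s-1}.
\]
The first formula rotates the insertion point to the end, inserts there, and
rotates back. The second cyclically renames the letter $s$ as $1$, applies
$D_1$, and restores the original order of the remaining letters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.records}]
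Read $y,v$ as rises and $x,u$ as falls. Let $W$ range over the words that lead
from height $1$ to height $h$, and $W'$ over those that lead from height $h$ to
height $1$, in both cases staying at positive height. Let $H(W,W')$ be the
coefficient of $WW'$ in $K^{\rm rec}$, ignoring the power of $t$. A word
determines its path. So in the given fraction, $H(W,W')$ is a row vector of
length $d_h$ depending on $W$ times a column vector depending on $W'$. Thus $H$
has rank at most $d_h$.

On the other hand, in \eqref{eq.AB} the letters $y,v,x,u$ act by $Y$, $U-Y$, $X$,
$D-X$. This writes $H(W,W')=\phi_{W'}(\psi_W)$, with vectors
$\psi_W\in\C\Sym_h$ and linear forms $\phi_{W'}$. Every $\pi\in\Sym_h$ arises
from the word $1$ by maps $U_r$, so by Lemma~\ref{lem.generate} the $\psi_W$ span
$\C\Sym_h$. By the same lemma and \eqref{eq.functional}, the span of the
$\phi_{W'}$ contains every form $G_h(\,\cdot\,,\rho)$. So the rank of $H$ is at
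least that of $G_h$, which is $N_h(\lambda)$.
\end{proof}

\appendix
\section{Two nonexistence results}

\subsection{The record statistics must be modified}

Any class with $E_{2n+1}$ elements in $\Sym_{2n}$ is all of $\Sym_2$ when $n=1$.
So the next proposition applies to every answer to
\cite[Open Problem~5.6(a)]{DS}.

\begin{proposition}\label{prop.nogo}
Let $\CA_{2n}\subseteq\mathcal C_{2n}\subseteq\Sym_{2n}$ with
$\mathcal C_2=\Sym_2$. Weight the cycle peaks of $\sigma$ by $x$ or $u$ according
as they are antirecords of $\sigma$ or not, and its cycle valleys by $y$ or $v$
according as they are records or not. Multiply the weight of each $\sigma$ by an
arbitrary monomial in further indeterminates. Then the generating polynomials
$c_n$ of the classes $\mathcal C_{2n}$ have no S-fraction with polynomial
coefficients.
\end{proposition}

\begin{proof}
Such a fraction would give $c_1=\alpha_1$ and $c_2=\alpha_1(\alpha_1+\alpha_2)$.
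Here $c_1$ is a sum of two distinct monomials free of $u$ and $v$, so it would
divide the coefficient of $uv$ in $c_2$. The smallest cycle valley of any
permutation is a record. So a permutation of $[4]$ that contributes to this
coefficient has two cycle valleys and is cycle-alternating. Of the five elements
of $\CA_4$, only $4321$ contributes. The coefficient is therefore a single
monomial, and $c_1$ does not divide it.
\end{proof}

\subsection{Hardness of evaluation}

At $\lambda=\pm1$ the S-fractions of \cite{SZ,DSminus} evaluate $Q_n$ in
polynomial time, and at $\lambda=0$ we have $Q_n=0$ for $n\ge1$. For other
rational $\lambda$, no formula of any kind can do so unless all of $\#\mathrm P$
is computable in polynomial time. The argument follows that of Mertens and Moore
\cite{MM} for the fermionant.

\begin{proposition}
Fix a rational $\lambda\notin\{-1,0,1\}$. Given $n$ and values in $\{-1,0,1\}$
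for all indeterminates of level $<n$, it is $\#\mathrm P$-hard under Turing
reductions to compute $Q_n(\sfa,\sfb,\lambda)$.
\end{proposition}

\begin{proof}
Let $\Gamma$ be a directed multigraph with all in-degrees and out-degrees equal
to $2$. Let $J(\Gamma;\nu)$ count the partitions of its edges into closed trails,
with weight $\nu$ per trail. Computing $J(\Gamma;\nu)$ is $\#\mathrm P$-hard for
each rational $\nu\notin\{-2,-1,0,1\}$; this follows from Vertigan's theorem
\cite{Ver}, as explained in \cite[Section~2]{MM}. We take $\nu=|\lambda|$ and
$\delta=\lambda/|\lambda|$.

Number the $n$ edges of $\Gamma$ so that edges $2k-1$ and $2k$ enter vertex $k$.
Choose $\theta\in\Sym_n$ sending each edge to an edge that leaves its head. Then
$J(\Gamma;\nu)=\sum_{\pi\in\Lambda}\nu^{\cyc(\theta\pi)}$, where $\Lambda$ is the
group generated by the transpositions $(2k-1,2k)$.

The elements of $\CA_{2n}$ whose path reaches height $n$ are given by
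$\sigma(i)=n+\pi(i)$ and $\sigma(n+i)=\rho(i)$ with $\pi,\rho\in\Sym_n$. They
have $\cyc(\sigma)=\cyc(\rho\pi)$. Their total weight is the difference of two
evaluations of $Q_n$, the second with the $\sfa$'s of level $n-1$ set to zero.

At each level, set one $\sfb$ to $1$ and the others to $0$, so as to force
$\rho=\theta$. Set $\sfa_{\ell,0}=1$ for all $\ell$, $\sfa_{\ell,1}=\delta$ for
even $\ell$, and all other $\sfa$'s to $0$. Then each odd position of $\pi$ must
be a record, and each even position has at most one larger value to its left.
This says exactly that $\pi\in\Lambda$, and each transposition in $\pi$ carries
a weight $\delta$. Each transposition also changes the parity of
$\cyc(\theta\pi)$. So the total weight is
$\delta^{\cyc(\theta)}J(\Gamma;|\lambda|)$.
\end{proof}

\end{document}
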